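\documentclass[10pt,twocolumn,twoside]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite,enumerate}
\usepackage[lined,linesnumbered,ruled]{algorithm2e}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\RACO}{R_{\mathrm{ACO}}}
\newcommand{\RNCO}{R_{\mathrm{NCO}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}
\title{Communication for Omniscience with Helpers:\\ The Optimal Number of Submodular Minimizations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the general problem of communication for omniscience (CO), $k$ active users out of $n$ must recover a multiple source, and the other users act as helpers. Without helpers, the minimum sum-rate can be found by $O(n)$ parametric submodular function minimizations (SFMs). This paper determines the number of SFMs needed with helpers, up to logarithmic factors. For finite linear sources of polynomially bounded entropy, we find an exactly optimal rate vector with $O(kn\log^2 n)$ SFMs, saving a factor of almost $n$ over general cutting-plane bounds. For $3\le k\le n/2$, every randomized algorithm needs $\Omega(kn/\log^2 n)$ SFMs, even parametric ones, and $\Omega(n/\log^2 n)$ sequential rounds if polynomially many run in parallel. We also show that every rational polytope occurs, up to affine isomorphism, as the optimal rate vector set of a pairwise independent network with three active users. Hence the secret capacity of such networks is as hard to compute as a general linear program, and optimal codes may need exponential packet splitting.
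\end{abstract}

\section{Introduction}

Consider a set $V$ of $n$ users, each observing one component of a memoryless multiple source. The users broadcast over a noiseless public channel until every user in an \emph{active} set $A\subseteq V$ can reconstruct the whole source. The users outside $A$ are \emph{helpers}: they may transmit, but need not decode. Csisz\'ar and Narayan \cite{CN} introduced this problem of \emph{communication for omniscience} (CO). They expressed the minimum sum-rate as a linear program with exponentially many constraints, and showed that it determines the secret capacity of $A$.

The case $A=V$ is well understood. The optimum is attained by a partition of $V$, and it can be computed by submodular function minimization (SFM) \cite{ChanMMI,CW,Milo16,Ding18}. These algorithms use $O(n^2)$ SFMs. The parametric (PAR) algorithm of Ding, Sadeghi and Rakotoarivelo \cite{PAR} uses $O(n)$ parametric SFMs.

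These methods rest on the partition structure, which helpers destroy. The partition formula is valid for all sources only when $k=|A|$ lies in $\{2,n-2,n-1,n\}$ \cite{PB}. For the other cases there is an iterative Lagrangian method \cite{Milo12}, and there are general methods for linear programs with a separation oracle \cite{GLS,LSW,Jiang,DVZ}. The exact optimum can have exponentially large denominators, so the guarantees of the general methods involve at least order $n^2$ iterations, each with $k$ SFMs. It is natural to ask how much of the efficiency of PAR survives in the original problem of \cite{CN}.

\subsection{Contributions}

We answer this question for finite linear sources. Let $M\ge2$ be an upper bound on the total entropy, in field symbols.

We first propose a lattice cutting (LatCut) algorithm that finds an exactly optimal rate vector with $O(kn\log^2(nM))$ SFMs (Theorem~\ref{th:upper}). It never locates the optimum more finely than an inverse polynomial in $n$. Instead, it learns the rate region \emph{exactly} inside a small cube, which yields a useful cut however flat the objective is. The constraints needed for this form a lattice that is refined fewer than $n$ times per active user in the whole run. The outer loop is the center-of-gravity method \cite{Grun,BV}, and lattices are represented as in \cite{BCT}. Combinatorial information is also carried through a single cutting-plane run in \cite{EN}, for one SFM problem.

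We then show that this count is optimal up to logarithmic factors for $3\le k\le n/2$ (Theorem~\ref{th:lower}). Thus a nearly linear number of SFMs is possible for a fixed number of active users, while a nearly quadratic number is unavoidable when half of the users are active. Nearly $n$ sequential rounds are needed already for $k=3$. The hard sources chain together matroids with one hidden dependent set, a device from \cite{JK}. For SFM itself, round lower bounds of order about $n^{1/3}$ \cite{CCK} and, with exponentially large values, $n/\log n$ \cite{CGJS} are known. Our entropies are integers at most $n^2$.

Finally, we show that the pairwise independent network (PIN) model with three active users encodes all linear programs (Theorem~\ref{th:pin}). This builds on the universality of three-dimensional transportation and matching polytopes \cite{DO,PW}. The new step is their realization by a PIN model.

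Our bounds concern exact solutions and count SFMs. The other work in LatCut is polynomial but not optimized, and the lower bound is not a bound on running time. LatCut needs integer entropies and does not improve on PAR when $A=V$.

\subsection{Organization}

Section~\ref{sec:model} sets up the problem. Section~\ref{sec:alg} develops LatCut, and Section~\ref{sec:lower} proves the lower bound. Section~\ref{sec:related} treats the PIN model and packet splitting. Two proofs are deferred to the appendices.

\section{System Model}\label{sec:model}

User $i\in V$ observes i.i.d.\ copies of $\mathsf Z_i$, and $H(X)$ is the entropy of $(\mathsf Z_i:i\in X)$. In a \emph{finite linear source}, each $\mathsf Z_i$ is a linear function of one uniform vector over a finite field. We measure entropy in field symbols, so $H$ is integer-valued. We assume $k=|A|\ge2$ and write $x(X)=\sum_{i\in X}x_i$.

\subsection{Minimum Sum-rate Problem}

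Let $g(X)=H(V)-H(V\setminus X)$. The \emph{slack} of $X$ at $x\in\mathbb R^V$ is
\[
\sigma_x(X)=x(X)-g(X),
\]
a submodular function of $X$. The achievable rate region is \cite{CN}
\[
\RR=\{r:\sigma_r(X)\ge0\ \text{ for all }a\in A,\ X\subseteq V\setminus\{a\}\}.
\]
The singleton constraints give $r\ge0$. The minimum sum-rate is $\RACO(A)=\min_{r\in\RR}r(V)$, and the secret capacity is $\mathcal C_S(A)=H(V)-\RACO(A)$. The minimum over integer vectors is denoted by $\RNCO(A)$.

We solve the more general problem
\begin{equation}\label{eq:lp}
\min\{w^\top r:r\in\RR\},\qquad w\in\mathbb Q^V,\ w\ge0.
\end{equation}
Since $g\le M$, lowering a coordinate to $M$ preserves feasibility. We may therefore fix an optimal solution $r^*\in[0,M]^V$.

\subsection{Existing Results}

\subsubsection{Lattices and SFM calls}
A \emph{lattice} is a family of sets closed under union and intersection. The minimizers of a submodular function form a lattice. If a lattice contains $\emptyset$, the successive differences of any maximal chain are the classes of elements that lie in the same members, and every member is a union of them \cite{Fuji}.

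An \emph{SFM call} specifies a lattice $\DD\subseteq2^V$ and a vector $u$. It returns $\min_{Y\in\DD}\{H(Y)-u(Y)\}$ and the family of all minimizers. This covers evaluating $H$, forcing users in or out, and fusing users. Since $\sigma_x(X)$ equals $H(V\setminus X)-x(V\setminus X)$ plus a constant, one call minimizes $\sigma_x$ over a lattice. A \emph{parametric call} answers up to $n^2$ calls with a common lattice and weights $u^1\le u^2\le\cdots$. A \emph{round} is a batch of calls chosen before any of them is answered.

\subsubsection{Centers}
A \emph{center} of a convex body $K$ is a point $c\in K$ such that each closed halfspace with $c$ on its boundary contains at most $2/3$ of the volume of $K$. The centroid qualifies, with the better constant $1-1/e$ \cite{Grun}. For an explicit full-dimensional polytope, random sampling finds a center of polynomial bit length, in polynomial time and with high probability \cite{BV}.

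\section{Lattice Cutting Approach}\label{sec:alg}

Put $\tau=1/(200n^5)$, $\rho=\tau/n$ and $Q(x)=x+[-\rho,\rho]^V$. Call $X$ \emph{near-tight} at $c$ if $\sigma_c(X)\le\tau$. The algorithm shrinks a polytope $K$ that always contains the cube $Q(r^*)$.

\subsection{Observations}

There are two kinds of cuts. The first uses the objective, and requires exact knowledge of $\RR$ near the center.

\begin{lemma}\label{lem:local}
For each $a\in A$, let $\LL_a\subseteq2^{V\setminus\{a\}}$ contain every subset of $V\setminus\{a\}$ that is near-tight at $c$. Let
\[
\RR_c=\{x:\sigma_x(X)\ge0\ \text{ for all }a\in A,\ X\in\LL_a\}.
\]
Solving $\min\{w^\top x:x\in\RR_c\cap Q(c)\}$ and its dual yields either an optimal solution of \eqref{eq:lp}, or a vector $\nu\ne0$ with $Q(r^*)\subseteq\{x:\nu^\top x\ge\nu^\top c\}$.
\end{lemma}
\begin{IEEEproof}
Clearly $\RR\subseteq\RR_c$. Inside $Q(c)$ each slack changes by at most $\tau$, so $\RR_c\cap Q(c)\subseteq\RR$. In the second outcome it suffices to have
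\begin{equation}\label{eq:deep}
\nu^\top r^*\ge\nu^\top c+\rho\|\nu\|_1.
\end{equation}
If $\RR_c\cap Q(c)$ is empty, a hyperplane separating the two sets gives \eqref{eq:deep}.

Otherwise let $r'\in\RR$ be the optimum in the cube. Duality gives $\nu$ such that $r'$ minimizes $(w+\nu)^\top x$ over $\RR_c$ and maximizes $\nu^\top x$ over $Q(c)$. If $\nu=0$, then $r'$ solves \eqref{eq:lp}. If not, combine $(w+\nu)^\top r^*\ge(w+\nu)^\top r'$ with $w^\top r^*\le w^\top r'$. This gives $\nu^\top r^*\ge\nu^\top r'=\nu^\top c+\rho\|\nu\|_1$.
\end{IEEEproof}

The margin in \eqref{eq:deep} does not depend on how little $r^*$ improves on $r'$. This is why exponential precision is never needed.

The second kind of cut uses one constraint. For $X\not\supseteq A$, let $\mathrm{Cut}(X)$ replace $K$ by $K\cap\{x:\sigma_x(X)\ge-\tau\}$. It never removes a point of $Q(r^*)$. Let $\omega_K(X)$ be the length of the interval $\{x(X):x\in K\}$.

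\begin{lemma}\label{lem:cut}
Let $c$ be a center of $K$. Then $\mathrm{Cut}(X)$ keeps at most $3/4$ of the volume of $K$ if $\sigma_c(X)\le-\tau$, or if $\sigma_c(X)\le(4n-1)\tau$ and $\omega_K(X)\ge48n^2\tau$.
\end{lemma}
\begin{IEEEproof}
The halfspace $x(X)\ge c(X)$ holds at most $2/3$ of the volume, which settles the first case. In the second, the cut also keeps a slab in which $x(X)$ ranges over an interval of length at most $4n\tau$. Over any section $x(X)=\text{const}$, the body $K$ contains two pyramids that together span its full width. So for uniform $x\in K$, the density of $x(X)$ is at most $n/\omega_K(X)$. The slab therefore holds at most $1/12$ of the volume.
\end{IEEEproof}

\subsection{Persistence Property}

If a constraint is close to $c$ but Lemma~\ref{lem:cut} does not apply, then $K$ is thin in its direction. Such a constraint stays close to all later centers, and we store it in a list $\FF_a$.

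Partition the union of $\FF_a$ into \emph{blocks}, two elements sharing a block when they lie in the same members of $\FF_a$. A subset of $V\setminus\{a\}$ is \emph{old} if it is a union of blocks, and \emph{new} otherwise. The empty set is old. Only new sets are stored. Each one increases the number of blocks, so $|\FF_a|<n$ throughout.

New sets are found by perturbation. Let $\Pi$ be the orthogonal projection that subtracts from a vector its mean on each block. A \emph{perturbation} is $\xi=4\tau\Pi s$, where $s$ is uniform on $\{-1,1\}^V$.

\begin{lemma}\label{lem:new}
Suppose $\sigma_c>-\tau$ on $2^{V\setminus\{a\}}$, and let $X$ minimize $\sigma_{c+\xi}$ there.
\begin{enumerate}[(a)]
\item If $\sigma_{c+\xi}(X)\le-\tau$, then $X$ is new and $\sigma_c(X)\le(4n-1)\tau$.
\item If some new set is near-tight at $c$, then $\sigma_{c+\xi}(X)\le-\tau$ with probability at least $1/24$.
\end{enumerate}
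\end{lemma}
\begin{IEEEproof}
We have $\xi(Y)=0$ for old sets $Y$, and $|\xi(Y)|\le4n\tau$ for all $Y$ by the Cauchy--Schwarz inequality. This gives (a).

For (b), let $Y$ be new and near-tight, with characteristic vector $\chi_Y$. It splits a block or contains an element outside all blocks, so $\|\Pi\chi_Y\|_2^2\ge1/2$. The symmetric random variable $Z=s^\top\Pi\chi_Y$ thus satisfies $\mathbb EZ^2\ge1/2$ and $\mathbb EZ^4\le3(\mathbb EZ^2)^2$. The Paley--Zygmund inequality gives $\Pr[Z\le-1/2]\ge1/24$. On this event $\sigma_{c+\xi}(Y)\le\tau-2\tau$.
\end{IEEEproof}

Once no new set is near-tight, integrality lets us recover all near-tight sets at once.

\begin{theorem}\label{th:round}
Suppose $\sigma_c>-\tau$ on $2^{V\setminus\{a\}}$, and $\sigma_c(X)+\tau\le52n^2\tau$ for all $X\in\FF_a$. For each block $B$, let $z(B)$ be the integer nearest to $c(B)$, and extend $z$ additively to old sets. Then
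\[
\LL_a=\{Y\text{ old}:z(Y)=g(Y)\}
\]
is a lattice that contains every old near-tight set. It can be computed by one SFM call, or by $O(n^2)$ evaluations of $H$.
\end{theorem}
\begin{IEEEproof}
The function $\tilde\sigma=\sigma_c+\tau$ is positive and submodular. Hence both $\tilde\sigma(X\cup Y)$ and $\tilde\sigma(X\cap Y)$ are at most $\tilde\sigma(X)+\tilde\sigma(Y)$. Each nonempty member of the lattice generated by $\FF_a\cup\{\emptyset\}$ is a union of at most $n$ intersections of at most $n$ stored sets. So $0<\tilde\sigma\le52n^4\tau$ on this lattice.

Take a maximal chain $\emptyset=Y_0\subset\cdots\subset Y_m$ in it. The differences $B_j=Y_j\setminus Y_{j-1}$ are the blocks, and
\[
c(B_j)=g(Y_j)-g(Y_{j-1})+\tilde\sigma(Y_j)-\tilde\sigma(Y_{j-1}).
\]
It follows that $z(B_j)=g(Y_j)-g(Y_{j-1})$, and that $|c(Y)-z(Y)|\le52n^5\tau=0.26$ for every old $Y$.

The integer $z(Y)-g(Y)$ is thus within $0.26$ of $\sigma_c(Y)$. It is therefore nonnegative, and it is zero when $Y$ is near-tight. So $\LL_a$ is the lattice of minimizers of $z-g$ over old sets, which one call returns.

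Alternatively, use the procedure of \cite{BCT}. Every $Y_j$ is in $\LL_a$. Let $Y^*$ be the least member of $\LL_a$ containing $B_j$. Start from $Y_j$, and for $i=j-1,\dots,1$ delete $B_i$ if the remainder is in $\LL_a$. The current set before step $i$ is $Y^*\cup Y_i$, so the process ends at $Y^*$. The lattice consists of all unions of these $m$ least members.
\end{IEEEproof}

\subsection{LatCut Algorithm}

Algorithm~\ref{alg} combines these steps. The batch size $T=O(\log(nM))$ is fixed in the proof below.

\begin{algorithm}[t]
\small
\caption{Lattice Cutting (LatCut)}\label{alg}
$K:=[-1,M+1]^V$, and $\FF_a:=\emptyset$ for all $a\in A$\;
$c:=$ a center of $K$\;\label{s:center}
\For{$a\in A$}{
Let $X$ minimize $\sigma_c$ over $2^{V\setminus\{a\}}$. If $\sigma_c(X)\le-\tau$, do $\mathrm{Cut}(X)$ and go to step~\ref{s:center}\;\label{s:sep}
Draw $T$ independent perturbations $\xi$, and minimize each $\sigma_{c+\xi}$ over $2^{V\setminus\{a\}}$\;\label{s:batch}
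\If{one minimum is at most $-\tau$, attained at $X$}{
If $\omega_K(X)\ge48n^2\tau$, do $\mathrm{Cut}(X)$ and go to step~\ref{s:center}\;
Otherwise add $X$ to $\FF_a$ and go to step~\ref{s:batch}\;
}
Compute $\LL_a$ as in Theorem~\ref{th:round}\;\label{s:lat}
}
Apply Lemma~\ref{lem:local}. If it yields an optimal solution, return it. Otherwise set $K:=K\cap\{x:\nu^\top x\ge\nu^\top c\}$ and go to step~\ref{s:center}\;\label{s:lp}
\end{algorithm}

\subsection{Complexity}

\begin{theorem}\label{th:upper}
If $H$ is integer-valued, LatCut returns an exact optimal solution of \eqref{eq:lp} with probability at least $1-1/n$. It makes $O(kn\log^2(nM))$ SFM calls in $O(kn\log(nM))$ rounds. Its remaining work is polynomial in $n$, $\log M$ and the bit length of $w$.
\end{theorem}
\begin{IEEEproof}
Say that a batch in step~\ref{s:batch} \emph{fails} if a new near-tight set exists but no minimum is at most $-\tau$. Suppose that no batch fails and that all centers are valid.

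When $X$ is stored, Lemma~\ref{lem:new}(a) and the width test give
\[
\sigma_x(X)+\tau\le4n\tau+48n^2\tau\le52n^2\tau\quad\text{for all }x\in K.
\]
Since $K$ only shrinks, this holds at all later centers. Together with the test in step~\ref{s:sep}, it gives the hypotheses of Theorem~\ref{th:round} at step~\ref{s:lat}. At that step every near-tight set is old, so $\LL_a$ satisfies the hypothesis of Lemma~\ref{lem:local}. Thus the output is optimal, and every cut preserves $Q(r^*)\subseteq K$.

Each return to step~\ref{s:center} multiplies $\vol K$ by at most $3/4$. The volume starts at $(M+2)^n$ and never falls below $(2\rho)^n$. So there are at most $N=O(n\log(nM))$ centers, and we stop the algorithm if this bound is exceeded.

Each user has one batch per center, plus one per stored set. There are therefore at most $k(N+n)$ batches. By Lemma~\ref{lem:new}(b), each fails with probability at most $(23/24)^T$. A suitable $T=O(\log(nM))$ makes the total failure probability, including that of the centers, at most $1/n$. Steps~\ref{s:sep} and~\ref{s:lat} add at most $2kN$ calls.

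It remains to bound the other work. Widths are linear programs over $K$. On $\LL_a$ we know that $g=z$, and $\LL_a$ is the family of closed sets of an explicit digraph on the blocks. The constraints $x(Y)\ge z(Y)$, $Y\in\LL_a$, are then the cut conditions of a flow problem on that digraph. So step~\ref{s:lp} is a linear program of polynomial size. Its data depend on $K$ only through $c$, so bit lengths do not accumulate.
\end{IEEEproof}

Only step~\ref{s:lat} asks for more than one minimizer, and $O(n^2)$ evaluations can replace it. Hence any SFM routine can be used. With $w=(1,\dots,1)$ the algorithm returns $\RACO(A)$, $\mathcal C_S(A)$ and an optimal rate vector.

\section{Lower Bound}\label{sec:lower}

\begin{theorem}\label{th:lower}
Let $n$ be large and $3\le k\le n/2$. Consider a randomized algorithm that, for every finite linear source with $H(V)\le n^2$, computes $\RACO(A)$ exactly with probability at least $2/3$. It accesses the source through SFM calls, which may be parametric.
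\begin{enumerate}[(a)]
\item It makes $\Omega(kn/\log^2n)$ calls in the worst case.
\item If it makes at most $n^{\kappa}$ calls, for a constant $\kappa$, then it uses $\Omega(n/\log^2n)$ rounds in the worst case.
\end{enumerate}
\end{theorem}

\subsection{Sources from Matroids}

Let $E=V\setminus A$ and $h=|E|$. For each $a\in A$, let $\mathsf M_a$ be a matroid on $E$ with rank function $\rk_a$ and rank $D$. Suppose it is represented by the columns of a generator matrix of a code $\mathsf C_a\subseteq\mathbb F^E$.

Take independent uniform vectors $\mathsf X^a\in\mathbb F^E$, $a\in A$, and $\mathsf W\in\mathbb F^{5h}$. Helper $i$ observes $(\mathsf X^a_i:a\in A)$. Active user $a$ observes $\mathsf W$, all $\mathsf X^b$ with $b\ne a$, and the coset $\mathsf X^a+\mathsf C_a$. Then $H(V)=(k+5)h\le n^2$, and
\begin{equation}\label{eq:H}
H(Y)=\begin{cases}
k|Y| & Y\cap A=\emptyset,\\
H(V)-D+\rk_a(Y\cap E) & Y\cap A=\{a\},\\
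H(V) & |Y\cap A|\ge2.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:matroid}
$\RACO(A)\ge D$, with equality if and only if the base polytopes of the matroids $\mathsf M_a$ have a common point.
\end{lemma}
\begin{IEEEproof}
The constraint for $V\setminus\{a\}$ is $r(V)\ge D+r_a$. So $r(V)\ge D$, and equality forces $r_a=0$ for all $a\in A$. For such $r$, the constraints reduce to $r\ge0$ and $r(E\setminus S)\ge D-\rk_a(S)$ for $S\subseteq E$. Given $r(E)=D$, the latter says that $r(S)\le\rk_a(S)$.
\end{IEEEproof}

\subsection{A Chain of Hidden Constraints}

Let $q$ bound the number of calls. For part (a) we may assume $q=n^2$. Put
\[
\ell=\lceil8\ln(100n^3q)\rceil,\quad J=\lfloor n/(76\ell^2)\rfloor,\quad d=16\ell+1.
\]
Introduce variables $x_{j,i}$ for $0\le j\le J$ and $1\le i\le\ell$. An \emph{occurrence} of a variable is a pair of helpers $e^0,e^1$, which stand for its two values. Occurrences are grouped into \emph{cells}:
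\begin{itemize}
\item For $j\ge1$, the \emph{gate} $(j,i)$ of \emph{stage} $j$ has $16$ occurrences of each of $x_{j-1,1},\dots,x_{j-1,\ell}$, and one of $x_{j,i}$. It has $2d$ helpers.
\item Each of $x_{0,1},\dots,x_{0,\ell}$ and $x_{J,1}$ has a \emph{pin}, a cell with one occurrence.
\end{itemize}
Let $D$ be the number of occurrences. Then $2D\le38J\ell^2\le h$. Unused helpers are loops in all the matroids.

Name two active users $1$ and $2$. The matroid $\mathsf M_1$ is a direct sum of rank-one uniform matroids on the pairs $\{e^0,e^1\}$. For $\mathsf M_2$, order the occurrences of each variable cyclically, and instead pair each $e^1$ with the next $e^0$. A vector lies in both base polytopes exactly when each variable has a value $x\in[0,1]$, with rate $x$ on all its $e^1$ and rate $1-x$ on all its $e^0$.

For the other $k-2$ users, $\mathsf M_a$ is a direct sum over the cells. In a pin, $e^1$ is a loop and $e^0$ is a coloop, which forces $x=0$. A gate is uniform of rank $d$, except for the following hidden changes.

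Let $\theta_0=0\in\{0,1\}^\ell$. Independently for $j=1,\dots,J$, choose a uniform \emph{key} $\theta_j\in\{0,1\}^\ell$ and a uniform user $a_j\in A\setminus\{1,2\}$. In gate $(j,i)$, let $T_{j,i}$ consist of the $d$ helpers that stand for
\[
x_{j-1}=\theta_{j-1}\quad\text{and}\quad x_{j,i}=1-\theta_{j,i}.
\]
In $\mathsf M_{a_j}$ only, lower the rank of $T_{j,i}$ to $d-1$, and leave the other ranks within the gate unchanged. This matroid is representable over any large enough field: choose the vectors of $T_{j,i}$ generically in a hyperplane, and the others generically.

The change adds the constraint $r(T_{j,i})\le d-1$. If $x_{j-1}=\theta_{j-1}$, it forces $x_{j,i}=\theta_{j,i}$. By induction, a common point must have $x_j=\theta_j$ for all $j$. This assignment satisfies all constraints except possibly the pin of $x_{J,1}$. By Lemma~\ref{lem:matroid},
\begin{equation}\label{eq:bit}
\RACO(A)=D\iff\theta_{J,1}=0.
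\end{equation}

Let $H_j$ be the entropy function obtained by making the hidden changes only in stages $1,\dots,j$. Thus $H=H_J$. The next lemma, proved in Appendix~\ref{app:call}, says that one call sees only one stage of one user.

\begin{lemma}\label{lem:call}
Fix $j\ge1$, the hidden data of the stages before $j$, and a parametric call. These determine a user $a^*$ and, for each gate $(j',i)$ with $j'>j$, a set $S_{j',i}$ of at most $n^2e^{-\ell/8}2^\ell$ keys, with the following property. If $\theta_{j'-1}\notin S_{j',i}$ for all these gates, the call has the same answer for $H$ as for $H_j$. If in addition $a_j\ne a^*$, it has the same answer for $H_{j-1}$.
\end{lemma}

\begin{IEEEproof}[Proof of Theorem~\ref{th:lower}]
By averaging, we may fix the coins of the algorithm. We simulate its calls in phases $j=1,\dots,J$.

For (b), phase $j$ is round $j$, and its calls are answered using $H_j$. For (a), a call in phase $j$ is answered using $H_{j-1}$ if $a^*\ne a_j$. Otherwise it is answered using $H_j$, and the phase ends.

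In both cases, the calls of phase $j$ and their sets $S_{j',i}$ are independent of $\theta_j,\dots,\theta_J$. There are at most $n$ gates. By Lemma~\ref{lem:call}, the simulation departs from the true run with probability at most $qn^3e^{-\ell/8}\le1/100$.

If the simulated algorithm stops before completing phase $J$, its output is independent of $\theta_J$. By \eqref{eq:bit}, its success probability is therefore at most $0.51+p$, where $p$ is the probability of completing phase $J$. With fewer than $J$ rounds, $p=0$. This proves (b).

For (a), condition on the earlier phases. Until phase $j$ ends, the sequence of users $a^*$ does not depend on $a_j$. So with probability at least $1/2$, the phase cannot end in fewer than $(k-2)/2$ calls. By Azuma's inequality, at least $J/4$ phases are this long, except with probability $e^{-J/8}$. An algorithm with fewer than $J(k-2)/8$ calls thus has $p\le e^{-J/8}$, and succeeds with probability below $2/3$.
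\end{IEEEproof}

\section{Related Problems}\label{sec:related}

\subsection{Secret Capacity of the PIN Model}

A PIN model is a multigraph on $V$ in which each edge is an independent uniform bit seen by its two ends \cite{NN}. Here $g(X)=e(X)$, the number of edges inside $X$. The secret capacity is a minimum cut when $k=2$, and the network strength when $A=V$. Both can be computed in almost-linear time \cite{Flow,CS}. Three active users behave very differently.

\begin{theorem}\label{th:pin}
Let $P=\{x\in[0,1]^p:\Lambda x=\beta\}$, where $[\Lambda\ \beta]$ has $s$ nonzero integer entries of absolute value below $2^L$. In nearly linear time in the output size, one can construct a PIN model with $O((p+s)(L+\log p))$ edges and three active users of equal degree $\Delta$, such that
\[
\mathcal C_S(A)=\Delta\iff P\ne\emptyset.
\]
In that case the set of optimal rate vectors is affinely isomorphic to $P$, and each $x_j+1$ is the rate of one helper.
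\end{theorem}
\begin{IEEEproof}
Appendix~\ref{app:lp} rewrites $P$ in the following form. There are a set $U$ of size $m$, three partitions $\PP_1,\PP_2,\PP_3$ of $U$, and integers $0\le b_C\le|C|$ that sum to the same value $D$ over the classes of each partition. The polytope is
\begin{equation}\label{eq:3dm}
\{t\in[0,1]^U:t(C)=b_C\text{ for every class }C\}.
\end{equation}

Let $A=\{1,2,3\}$, with indices modulo $3$. Create a helper for each $v\in U$, and a helper $[C]$ for each class of each partition. Join $[C]$ once to each $v\in C$. For $C\in\PP_a$, join $[C]$ to user $a$ by $|C|-b_C$ edges, and to user $a-1$ by $|C|$ edges.

There are $9m-3D$ edges, and each active user has degree $\Delta=2m-D$. Put $R_0=H(V)-\Delta=7m-2D$. The constraint for $V\setminus\{a\}$ gives $r(V)\ge R_0+r_a$. We claim that the vectors in $\RR$ with $r(V)=R_0$ are exactly
\begin{equation}\label{eq:rates}
r_a=0,\qquad r_{[C]}=2|C|-b_C,\qquad r_v=1+t_v,
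\end{equation}
with $t$ in \eqref{eq:3dm}. This proves the theorem.

Suppose $r$ has this form, and fix $a\in A$. Orient the edges at $a$ towards $a$, and those at the other two active users towards the class helpers. Orient the edge between $v$ and $[C]$ towards $v$ if $C\in\PP_{a-1}$, and towards $[C]$ if $C\in\PP_{a+1}$. If $C\in\PP_a$, orient a fraction $t_v$ of it towards $v$ and the rest towards $[C]$. Every user $i\ne a$ then has in-degree $r_i$. Hence $e(X)\le r(X)$ whenever $a\notin X$, and $r(V)=H(V)-\Delta$.

Conversely, let $r\in\RR$ with $r(V)=R_0$. Then $r_a=0$ for all $a\in A$. Identifying each partition with its class helpers, put
\[
X_a=(A\setminus\{a\})\cup\PP_{a-1},\qquad X'_a=X_a\cup U\cup\PP_a.
\]
Then $e(X_a)=2m-D$ and $e(X'_a)=5m-D$. Each helper lies in three of these six sets, so their rates sum to $3R_0$. Their edge counts also sum to $3R_0$, so all six constraints are tight.

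For $C\in\PP_{a-1}$, the set $(A\setminus\{a\})\cup\{[C]\}$ gives $r_{[C]}\ge2|C|-b_C$. Tightness of $X_a$ makes these equalities. The sets $X_a\cup\{v\}$ and $X'_a\setminus\{v\}$ give $1\le r_v\le2$, so $t_v=r_v-1\in[0,1]$.

For $C\in\PP_a$, adding $[C]$ and the elements of $C$ to $X_a$ adds $3|C|$ edges. It adds rate $3|C|-b_C+t(C)$, so $t(C)\ge b_C$. Tightness of $X'_a$ gives $t(U)=D$, so equality holds for every class.
\end{IEEEproof}

\begin{example}
Let $U$ have four elements, take its three partitions into pairs, and set $b_C=1$ for all classes. The only solution of \eqref{eq:3dm} is $t_v=1/2$. The resulting $13$-user model has $\mathcal C_S(A)=6$ and $\RACO(A)=24$. Its only optimal rate vector gives rate $3/2$ to four helpers and rate $3$ to the other six.
\end{example}

Consequently, an almost-linear time exact algorithm for three active users would decide in almost-linear time whether $P$ is empty, for all polynomially bounded integer data.

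\subsection{Packet Splitting and the Non-asymptotic Model}

The \emph{splitting number} of a source is the least positive integer $B$ such that $Br$ is integral for some optimal rate vector $r$. It is at most $n-1$ without helpers \cite{Ding18}, and polynomial for a fixed number of helpers \cite{ChanDelay}.

\begin{corollary}
The splitting number of a finite linear source is at most $k^{n/2}$. For PIN models with $k=3$, it can be $2^{\Omega(n)}$, and computing $\RNCO(A)$ is NP-hard.
\end{corollary}
\begin{IEEEproof}
Let $r$ be an optimal vertex of $\RR$. For each $a$, the tight subsets of $V\setminus\{a\}$ form a lattice. Their equations are equivalent to those for the disjoint differences of a maximal chain. So $r$ solves a nonsingular $0/1$ system with integer right-hand side and at most $k$ ones in each column. By Hadamard's inequality, its determinant has absolute value at most $k^{n/2}$.

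Next, apply the construction of Theorem~\ref{th:pin} to the chain $x_0=1$, $x_j=x_{j-1}/2$ for $j\le p$, using the halving equations of Appendix~\ref{app:lp}. This gives $O(p)$ users and a unique optimal vector with a coordinate $1+2^{-p}$.

Finally, with all $b_C=1$, the integer points of \eqref{eq:3dm} are perfect three-dimensional matchings. By \eqref{eq:rates}, one exists exactly when $\RNCO(A)=R_0$. Deciding this is NP-complete \cite{Karp}.
\end{IEEEproof}

\section{Conclusion}

For finite linear sources of polynomially bounded entropy and $3\le k\le n/2$, solving the CO problem exactly takes $kn$ SFM calls, up to logarithmic factors. For fixed $k$ the number of rounds is also nearly linear in $n$. Three active users already suffice to encode every linear program, even in the PIN model. It remains open whether the upper bound extends to arbitrary real entropies with a count independent of their precision, and whether the calls made by LatCut can share work.

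\appendices

\section{Proof of Lemma~\ref{lem:call}}\label{app:call}

Let the call have lattice $\DD$ and weights $u^1\le u^2\le\cdots$. Put $\phi_s=H_{j-1}-u^s$ and $\mu_s=\min_\DD\phi_s$. Let $\DD_a$ be the sublattice of sets $Y\in\DD$ with $Y\cap A=\{a\}$.

We have $H_{j-1}-h\le H\le H_j\le H_{j-1}$, and these entropy functions differ only on the families $\DD_a$. For each of them, the $s$th minimum is at most $\mu_s$. Two of them thus give the same answer if they differ only on sets whose values under both exceed $\mu_s$.

\emph{The user $a^*$.} Let $Y\in\DD_a$ and $Y'\in\DD_{a'}$ with $a\ne a'$. By \eqref{eq:H},
\[
\begin{aligned}
&H_{j-1}(Y)+H_{j-1}(Y')-H_{j-1}(Y\cap Y')-H_{j-1}(Y\cup Y')\\
&\qquad\ge2(H(V)-D)-kh-H(V)\ge3h.
\end{aligned}
\]
For $s\le s'$, monotonicity of the weights then gives
\[
\begin{aligned}
\phi_s(Y)+\phi_{s'}(Y')&\ge\phi_s(Y\cap Y')+\phi_{s'}(Y\cup Y')+3h\\
&\ge\mu_s+\mu_{s'}+3h.
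\end{aligned}
\]
So at most one user $a$ has some $s$ and some $Y\in\DD_a$ with $\phi_s(Y)\le\mu_s+h$. Call this user $a^*$. Hidden changes at other users cannot affect any answer, which proves the last assertion of the lemma given the first. If there is no such user, or if $a^*\in\{1,2\}$, take all $S_{j',i}$ empty, and in the former case choose $a^*$ arbitrarily.

\emph{The sets of keys.} Fix $s$, and let $\rk$ be the rank function of user $a^*$ in $H_{j-1}$. On $\DD_{a^*}$ we have $\phi_s(Y)=\alpha+\rk(Y\cap E)-u^s(Y)$ for a constant $\alpha$.

The Lov\'asz extension of $\rk$ is the support function of its base polytope. Also, the extension of $\phi_s$ has the same minimum over the convex hull of the lattice as $\phi_s$ has over the lattice \cite{Fuji}. The minimax theorem therefore gives a point $b$ of the base polytope with $\alpha+b(Y\cap E)-u^s(Y)\ge\mu_s$ on $\DD_{a^*}$. Since the matroid is a direct sum over the cells $\gamma$,
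\begin{equation}\label{eq:cert}
\phi_s(Y)-\mu_s\ge\sum_\gamma\big(\rk(Y\cap\gamma)-b(Y\cap\gamma)\big),
\end{equation}
and every term is nonnegative.

A gate $\gamma$ of a stage after $j$ is uniform in $H_{j-1}$. So $0\le b\le1$ on $\gamma$, and $b(\gamma)=d$. Call a $d$-subset $T$ of $\gamma$ \emph{exposed} if $d-b(T)\le\ell+1$. If $T$ and $T'$ are exposed, then
\[
2d-2(\ell+1)\le b(T\cup T')+b(T\cap T')\le d+|T\cap T'|,
\]
so $|T\setminus T'|\le2(\ell+1)$.

Each key gives two candidates for the hidden set of the gate, one for each output value. Put the key in $S_{j',i}$ if either candidate is exposed for some $s$. Every input variable occurs $16$ times. Hence, for a fixed $s$, any two such keys are at Hamming distance at most $2(\ell+1)/16\le\ell/4$. By Hoeffding's inequality there are at most $e^{-\ell/8}2^\ell$ of them. There are at most $n^2$ values of $s$, which gives the stated size.

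Now suppose that the true keys avoid these sets, and let $Y\in\DD_{a^*}$ have $H(Y)\ne H_j(Y)$. Then $Y\cap\gamma$ is the hidden set in $m\ge1$ modified gates of stages after $j$, and none of these sets is exposed. Stage $j$ lowers the value of $Y$ by at most $\ell$. By \eqref{eq:cert},
\[
H(Y)-u^s(Y)>\mu_s+m(\ell+1)-m-\ell\ge\mu_s.
\]
The same bound holds for $H_j\ge H$. So the answers for $H$ and $H_j$ agree. \hfill\IEEEQED

\section{Reduction to Three Partitions}\label{app:lp}

We give a short version of the type of reduction used in \cite{DO,PW}. All variables lie in $[0,1]$. A \emph{literal} is a variable $x$ or its complement $\bar x=1-x$. An \emph{elementary equation} sets a sum of at most three literals to $0$ or $1$.

The relation $x=y$ is the equation $x+\bar y=1$, and $x+y=z$ is $x+y+\bar z=1$. The relation $y=x/2$ follows from $y+\bar y'=1$ and $y+y'+\bar x=1$.

Treat $-\beta$ as the column of an extra variable fixed to $1$, and put $L'=L+\lceil\log_2(p+1)\rceil$. By repeated halving, create the variables $2^{-l}x_j$ for all $l\le L'$. Divide each row by $2^{L'}$ and expand its coefficients in binary. Add up its positive terms and its negative terms separately, one term at a time, and equate the two totals. All partial sums lie in $[0,1]$. This gives $O((p+s)L')$ elementary equations, and every auxiliary variable is an affine function of $x$. For a variable that appears in no equation, add $x+\bar x=1$.

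For each occurrence of a variable $x$, create two elements of $U$, intended to carry $x$ and $1-x$. Let $\PP_1$ consist of these pairs. Let $\PP_2$ pair the second element of each occurrence with the first element of the cyclically next occurrence of $x$. All these classes have $b_C=1$, which forces the intended values.

For an equation with $l$ literals and right-hand side $b$, give $\PP_3$ two classes. One holds the elements carrying its literals and has $b_C=b$. The other holds their partners and has $b_C=l-b$. In each of the three partitions, the numbers $b_C$ sum to the number of occurrences. The polytope \eqref{eq:3dm} is then affinely isomorphic to $P$. \hfill\IEEEQED

\end{document}
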